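\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\cA}{{\cal A}}
\newcommand{\cK}{{\cal K}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cV}{{\cal V}}
\newcommand{\ads}{{\rm AdS}}
\renewcommand{\Im}{{\rm Im}\,}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\large\bf Localised Gravity and Brane Decoupling for General Domain Walls:\\
A Sum Rule and Sharp Bounds}

\vspace{20pt}
\underline{ABSTRACT}
\end{center}

Cveti\v c, L\"u and Pope observed, for single-exponential scalar
potentials, that the domain walls which trap gravity descend from branes
which have a decoupling limit. We derive an exact relation behind this
observation, valid for any scalar potential. It is a sum rule that gives
the inverse Newton constant on the wall as an integral of
$\sigma(\omega)/\omega^2$, where $\sigma$ is a graviton cross-section of
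the parent brane. The graviton zero mode is normalisable if and only if
this integral converges at low energy. We also show that the null energy
condition makes anti-de Sitter space extremal in both problems. At fixed
Newton constants, the Randall--Sundrum wall has the largest spin-2
correction to Newtonian gravity at every distance, and the AdS throat has
the largest Gaussian-averaged cross-section. For walls in higher
dimensions, with no transverse symmetry, we obtain the sharp bound on both
the power and the coefficient of the leading correction.

\section{Introduction}

A domain wall of positive tension can bind a massless graviton even when
the transverse direction is infinite \cite{rs2}. If the bulk is AdS, the
wall acts as an ultra-violet cut-off in the dual conformal field theory,
whose loops reproduce the corrections to Newtonian gravity
\cite{gubser,duffliu}. Cveti\v c, L\"u and Pope \cite{clp} examined the
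corresponding picture in the Domain-wall/QFT correspondence
\cite{imsy,bst}. For walls supported by one exponential potential they
listed the cases that trap gravity, and found that these lift to the branes
with a natural decoupling limit. They suggested that the two properties are
linked in general.

Each property has since been studied further. Gherghetta and Oz \cite{go}
computed the graviton propagators and stress-tensor correlators for the
D$p$-brane walls. Corrections to Newton's law are known for walls with
power-law tails \cite{cehs}, and general theorems on the graviton zero mode
and the spin-2 masses were proved in \cite{ddmt1,ddmt2}. Decoupling can be
tested by graviton absorption \cite{kleb,aio}, and has recently been
debated for the branes associated with flux vacua \cite{bs,apers}. Apers
and S\'anchez Gonz\'alez \cite{as} found by matched expansions that
$\sigma_{\rm abs}\sim\omega^{d-2}$ for an AdS$_d$ throat attached to a
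power-law exterior. We know of no earlier result that relates trapping to
decoupling for a throat of arbitrary shape.

In this paper we obtain such a relation. For a $p$-brane in $D$ dimensions,
and the wall made by cutting and doubling its throat, it reads
\begin{equation}
\frac1{G_{p+1}}=\frac{4}{\pi G_D}\int_0^\infty
\frac{\sigma(\omega)}{\cS(\omega)}\,\frac{d\omega}{\omega^2}\,.
\label{main}
\end{equation}
Here $\sigma$ is the total s-wave cross-section of the throat, and $\cS$
is a Sommerfeld factor that tends to 1 at low energy. No scaling symmetry,
supersymmetry or energy condition is needed. If the null energy condition
does hold, we can also bound the corrections to Newtonian gravity. For
example, let $F(r)$ be the ratio of the spin-2 potential to its Newtonian
value. For every flat $Z_2$-symmetric wall in five dimensions we find
\begin{equation}
\coth\frac{\pi r}{\ell}<F(r)\le F_\ads(r)\le1+\frac{\ell^2}{2r^2}\,,
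\qquad \ell=\frac{G_5}{G_4}\,,\label{main2}
\end{equation}
at all distances $r$. When the wall is asymptotically AdS, the leading
large-$r$ term of the upper bound follows from the holographic $c$-theorem
\cite{fgpw}. The bound at finite $r$ appears to be new.

In section 2 we prove (\ref{main2}) and its analogues in other dimensions.
In section 3 we allow the transverse space to have any dimension and no
symmetry, and bound the leading correction. In section 4 we derive
(\ref{main}), compare the resulting criterion with that of \cite{clp}, and
bound the rate of decoupling. Section 5 contains our conclusions, and an
appendix supplies two low-energy limits.

Several of our tools have a history elsewhere. The sum rule is a
gravitational relative of the integrated-extinction identities of optics
and acoustics \cite{purcell,sgk}. Comparing heat kernels in a volume
coordinate is an idea from isoperimetric symmetrisation \cite{berard}, and
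the concavity we use is that of isoperimetric profiles in negative
effective dimension \cite{milman}. That the Einstein equations give such a
curvature condition was shown in \cite{ddmt1}. Section 3 uses the
comparison methods of \cite{hk,cy}.

\section{General domain walls and localisation of gravity}

\subsection{Domain-wall backgrounds}

We consider Einstein gravity in $d=p+2$ dimensions, with any number of
scalars and any potential, and a flat $Z_2$-symmetric wall
\begin{equation}
ds^2=e^{2A(z)}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)\,,\qquad |z|<L\le\infty\,.
\end{equation}
We take $A(0)=0$, with $A$ of class $C^2$ on $[0,L)$, and define
\begin{equation}
w=e^{pA}\,,\qquad V=\int_0^L w\,dz\,,\qquad G_{p+1}=\frac{G_d}{2V}\,.
\label{Vdef}
\end{equation}
The graviton zero mode is normalisable when $V<\infty$.

The null energy condition is $A'^2-A''\ge0$, which says that $f=e^{-A}$ is
convex. The source at $z=0$ has non-negative tension when $f'(0^+)\ge0$. We
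call the wall {\it admissible} if both conditions hold and $f$ is not
constant. Smooth walls are included. An admissible wall with $p\ge2$ has
$V<\infty$, since $f\ge1$ and, if $L=\infty$, $f$ grows at least linearly.

The walls of \cite{clp} have $w=(1+kz)^{2/(\Delta+2)}$, or $w=e^{-kz}$ when
$\Delta=-2$. AdS corresponds to $\Delta_\ads=-2-2/p$. For a general wall
with $w'<0$ we define a running value
\begin{equation}
\Delta(z)=-2\,ww''/w'^2\,,
\end{equation}
which reduces to $\Delta$ for these solutions.

\subsection{The graviton propagator on the wall}

A transverse traceless fluctuation of Euclidean momentum squared $s$ obeys
\cite{cehs}
\begin{equation}
(wu')'=s\,w\,u\,.\label{ode}
\end{equation}
Up to a constant factor, the propagator between points on the wall is
$g(s)=-u(0)/u'(0)$. We specify the solution by imposing $u'(z_1)=0$ and
sending $z_1$ to $L$. This is the usual regularity condition. If $L=\infty$
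it selects the unique square-integrable solution.

We shall use the following facts \cite{ssv}. A function on $s>0$ is {\it
completely monotone} if $(-\partial_s)^m$ of it is non-negative for all
$m\ge0$. By Bernstein's theorem these functions are the Laplace transforms
of positive measures. They are closed under products, positive
superpositions and pointwise limits. They include the {\it Stieltjes
functions}
\begin{equation}
h(s)=\frac as+b+\int_{(0,\infty)}\frac{d\xi(\lambda)}{\lambda+s}\,,
\qquad a,\ b,\ d\xi\ge0\,.\label{stieltjes}
\end{equation}
These are also closed under pointwise limits. If $h\ne0$ is a Stieltjes
function, so is $1/(sh)$.

At fixed $z_1$ we have a regular Sturm--Liouville problem. In terms of its
normalised Neumann modes $u_i$,
\begin{equation}
g(s)=\sum_i\frac{u_i(0)^2}{s+m_i^2}\,,\qquad
\frac1{g(s)}=\min_{u(0)=1}\int_0^{z_1}w\,(u'^2+su^2)\,dz\,.\label{var}
\end{equation}
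The minimum increases with $z_1$, and is bounded by its value on any fixed
trial function of compact support. The limiting $g$ is therefore a non-zero
Stieltjes function that vanishes at infinity, and we may write
\begin{equation}
g(s)=\int_0^\infty e^{-st}\,\cK(t)\,dt
\end{equation}
with $\cK$ positive, continuous and non-increasing. Furthermore,
\begin{equation}
\lim_{s\to0}\frac1{sg}=V\,,\qquad \lim_{s\to\infty}\frac1{sg}=0\,,\qquad
g(0^+)=\infty\ \hbox{ if $w$ is bounded}\,.\label{limits}
\end{equation}
For the first limit, $u=1$ gives $1/(sg)\le V$, while the constant mode of
the truncated problem gives $\liminf1/(sg)\ge\int_0^{z_1}w\,dz$. The second
follows from trial functions of small support. The third follows from the
first if $V<\infty$. Otherwise $L=\infty$, and a trial function falling
linearly to zero at $z=s^{-1/2}$ gives $1/g=O(s^{1/2})$.

The static potential is the spatial Fourier transform of $g$, namely
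$\int dt\,\cK(t)(4\pi t)^{-p/2}e^{-r^2/4t}$. The zero mode contributes $1/V$
to $\cK$. For $p\ge3$ the ratio of the potential to its Newtonian value is
thus
\begin{equation}
F(r)=\frac{V}{\Gamma(\frac p2-1)}\int_0^\infty x^{p/2-2}\,e^{-x}\,
\cK\Big(\frac{r^2}{4x}\Big)\,dx\,.\label{Fdef}
\end{equation}
This is the quantity estimated in \cite{clp}. It governs the bending of
light exactly, at linear order, because a conserved traceless source
couples only to the spin-2 modes. The force between two masses also
receives scalar contributions, which depend on the wall action and are not
included in $F$.

For AdS we have $w=(1+z/\ell)^{-p}$ with $\ell=(p-1)V$. Setting
$\nu=(p-1)/2$, and taking imaginary parts at $s=-\omega^2-i0$ as we shall
do throughout, one finds
\begin{equation}
g_\ads=\frac{K_{\nu+1}(\ell\sqrt s)}{\sqrt s\,K_\nu(\ell\sqrt s)}\,,\qquad
\Im g_\ads=\frac{2}{\pi\ell\omega^2\,
[J_\nu(\omega\ell)^2+Y_\nu(\omega\ell)^2]}\,.\label{gads}
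\end{equation}
As $\omega\to0$ these give
\begin{equation}
g_\ads\simeq-\frac1{V\omega^2}\,,\qquad
\Im g_\ads\simeq\frac{2\pi}{\ell\omega^2\,\Gamma(\nu)^2}
\Big(\frac{\omega\ell}2\Big)^{2\nu}\,.\label{adslow}
\end{equation}

\subsection{Bounds on the corrections to Newtonian gravity}

To compare two walls with the same finite $V$, we use the coordinate
$v=\int_0^zw\,dz$ and write $w=I(v)$. We truncate both walls at the same
$v_1<V$. The flux $j=-wu'$ satisfies $j_v=-su$, and so
\begin{equation}
j_{vv}=s\,I^{-2}j\,,\qquad j(0)=1\,,\quad j(v_1)=0\,,\qquad
g=-j_v(0)/s\,.\label{flux}
\end{equation}
Integrating the derivative of the Wronskian of the two fluxes gives
\begin{equation}
g_2(s)-g_1(s)=\int_0^{v_1}\big(I_2^{-2}-I_1^{-2}\big)\,
j_1(v;s)\,j_2(v;s)\,dv\,.\label{wronskian}
\end{equation}

The maximum principle shows that $j>0$ for $v<v_1$, and that $j$ increases
with $v_1$. For $m\ge1$ the function $j^{(m)}=(-\partial_s)^mj$ vanishes at
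both ends, and obeys
\begin{equation}
-j^{(m)}_{vv}+sI^{-2}j^{(m)}=m\,I^{-2}j^{(m-1)}\,.
\end{equation}
By induction and the maximum principle, every $j^{(m)}$ is non-negative.
Hence $j$ is completely monotone in $s$. If $I_1\ge I_2$, the same is true
of (\ref{wronskian}) and of its limit as $v_1\to V$. Bernstein's theorem
now gives
\begin{equation}
I_1\ge I_2\quad\Longrightarrow\quad g_2-g_1\ \hbox{completely monotone}
\quad\Longrightarrow\quad\cK_1\le\cK_2\,.\label{compare}
\end{equation}
Unless $I_1\equiv I_2$, the integral (\ref{wronskian}) is eventually
positive, and it increases with $v_1$. Then $\cK_1\not\equiv\cK_2$, and
(\ref{Fdef}) gives $F_1(r)<F_2(r)$ for every $r$.

In this coordinate the positive-tension walls of \cite{clp} with
$\Delta>-4$ are
\begin{equation}
I_\Delta(v)=(1-v/V)^{2/(\Delta+4)}\,.
\end{equation}
For any admissible wall with $p\ge2$, the derivative
\begin{equation}
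\frac{d}{dv}\,I^{(p-1)/p}=-(p-1)f'(z)
\end{equation}
is non-increasing. Thus $I^{(p-1)/p}$ is concave on $[0,V)$. It is positive
and starts at 1, so it lies above $1-v/V$. It follows that
\begin{equation}
I_\ads(v)\le I(v)\le1\,.\label{sandwich}
\end{equation}
The profile $I=1$ describes a flat circle of circumference $2V$. We have
therefore shown that {\it every admissible wall with $p\ge3$ satisfies
\begin{equation}
F_{\rm circle}(r)<F(r)\le F_\ads(r)\qquad\hbox{for all }r>0\,,\label{bound}
\end{equation}
where all three geometries have the same $G_d$ and $G_{p+1}$. If equality
holds at one value of $r$, the bulk is AdS.}

The lower bound cannot be improved either. As $\Delta\to\infty$ the
admissible profiles $I_\Delta$ increase to 1. The two monotone limits
$\Delta\to\infty$ and $v_1\to V$ commute, so $g_\Delta$ decreases to
$g_{\rm circle}$, and hence $F_\Delta$ decreases to $F_{\rm circle}$.

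For $p=3$ we have $\ell=2V=G_5/G_4$. The circle gives
$F=1+2\sum_{i\ge1}e^{-2\pi ir/\ell}=\coth(\pi r/\ell)$, where $i$ is the
mode number. From (\ref{gads}),
\begin{equation}
F_\ads(r)=1+\frac2{\pi^2}\int_0^\infty
\frac{e^{-mr}\,dm}{m\,[J_1(m\ell)^2+Y_1(m\ell)^2]}\,.
\end{equation}
Nicholson's formula states that
$J_1(x)^2+Y_1(x)^2=8\pi^{-2}\int_0^\infty K_0(2x\sinh t)\cosh2t\,dt$.
Replacing $\cosh2t$ by $\sinh2t$ bounds this below by $4/(\pi x)^2$, which
completes the derivation of (\ref{main2}). The last expression there is the
known long-distance result for AdS \cite{gt}.

The other walls of \cite{clp} are extremal in a similar sense. For
$\gamma=(\Delta_0+4)/2>0$ we have
\begin{equation}
\frac{d^2}{dv^2}\,I^\gamma=\frac\gamma2\,w^{\gamma-4}\,w'^2\,
\big(\Delta_0-\Delta(z)\big)\,.
\end{equation}
Suppose that $w'<0$ and that $w\to0$ as $z\to L$. Comparing $I^\gamma$ with
its chord $1-v/V$, and using (\ref{compare}), we find at fixed $V$ that
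\begin{equation}
-4<\Delta_1\le\Delta(z)\le\Delta_2\quad\Longrightarrow\quad
F_{\Delta_2}(r)\le F(r)\le F_{\Delta_1}(r)\,.\label{pinch}
\end{equation}

\section{Domain walls in higher dimensions}

\subsection{Normalisability of the zero mode}

Many solutions of string theory and M-theory depend on several transverse
coordinates. We therefore consider, in Einstein frame,
\begin{equation}
ds_D^2=e^{2B}\,(\eta_{\mu\nu}dx^\mu dx^\nu+ds_X^2)\,,\qquad D=p+n+2\,.
\end{equation}
Here $X$ is a smooth connected manifold of dimension $n+1$ with compact
boundary $\Sigma$, and $B$ is a smooth function on $X$. The wall is formed
by doubling $X$ across $\Sigma$. We make three assumptions:
\begin{enumerate}
\item[(a)] The null energy condition holds.
\item[(b)] The wall has positive energy density everywhere.
\item[(c)] The metric $ds_X^2$ is complete, so that no light ray reaches a
singularity in finite time.
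\end{enumerate}
For example, the multi-centre versions of the branes in \cite{clp} have
$ds_X^2=\hat H^Nd\vec y^{\,2}$ with
$\hat H=1+\sum_iQ_i|\vec y-\vec y_i|^{1-n}$ and $Q_i>0$. They satisfy
(a)--(c) if $(n-1)N\ge2$ and $\Sigma$ is a large sphere.

The spin-2 mass operator is $-\cL$, where
$\cL=e^{-(D-2)B}\nabla\cdot e^{(D-2)B}\nabla$, with Neumann conditions on
$\Sigma$ \cite{cehs,be}. The measure is $d\mu=e^{(D-2)B}d{\rm vol}_X$, and
the zero mode is normalisable if $\cV=\mu(X)$ is finite.

Let $z$ be the distance from $\Sigma$. By (c), the normal geodesics from
$\Sigma$, each stopped at its cut point, cover $X$ up to a set of measure
zero. Thus $d\mu=w_a(z)\,dz\,d\mu_\Sigma(a)$, where $a\in\Sigma$,
$w_a(0)=1$, and we set $w_a=0$ beyond the cut point. Before that point,
$(\log w_a)'=\theta+\alpha$, where $\theta$ is the expansion of the
geodesics and $\alpha=(D-2)B'$.

Assumption (a), for the null vector $\partial_t+\partial_z$, reads
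$R^X_{zz}\ge\alpha'-\alpha^2/(D-2)$. The Raychaudhuri equation gives
$\theta'\le-\theta^2/n-R^X_{zz}$, where the $\theta$ terms are absent if
$n=0$. Hence
\begin{equation}
(\log w_a)''\le\frac{\alpha^2}{p+n}-\frac{\theta^2}n
\le\frac{(\theta+\alpha)^2}p\,,
\end{equation}
the last step being the Cauchy--Schwarz inequality. This says that
$f_a=w_a^{-1/p}$ is convex, as in section 2.

By the Israel condition, the energy density of the wall is
$e^{-B}pf_a'(0)/(4\pi G_D)$. Therefore
\begin{equation}
k\equiv\min_{a\in\Sigma}f_a'(0)>0\,.\label{kdef}
\end{equation}
Convexity gives $f_a'\ge k$ and $f_a\le1+zf_a'$. With $H=1+kz$, it follows
that
\begin{equation}
(\log w_a)'\le-pk/H\,.\label{lap}
\end{equation}
In particular $w_a\le H^{-p}$. For $p\ge2$ the zero mode is thus always
normalisable, with $\cV\le\mu_\Sigma(\Sigma)/((p-1)k)$.

\subsection{The leading correction to Newtonian gravity}

Now let $p\ge3$. We give the sources a transverse profile $\chi\ge0$ that
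is bounded and of compact support, with $\int\chi\,d\mu=1$. Let $P_t$ and
$P^0_t$ denote $e^{t\cL}$ with Neumann and Dirichlet conditions on $\Sigma$
respectively. Then $F(r)$ is given by (\ref{Fdef}), with $V$ replaced by
$\cV$ and $\cK(t)=\langle\chi,P_t\chi\rangle$. All norms below are in
$L^2(\mu)$. Defining $u_t=P_t(\cV\chi-1)$ and $e(t)=\|u_t\|$, we have
\begin{equation}
\cV\,\cK(t)-1=e(t/2)^2/\cV\,.\label{Ke}
\end{equation}
We first bound the Dirichlet problem, and then show that it controls
$e(t)$.

For any non-decreasing function $\psi(z)$ that is $C^1$ and piecewise
$C^2$, we have
\begin{equation}
\cL\psi\le\psi''-(pk/H)\,\psi'\label{super}
\end{equation}
in the sense of distributions. To see this, take a test function
$\zeta\ge0$ and integrate $\int\psi'\zeta'w_a\,dz$ by parts along each
geodesic. The term at the cut point is non-negative, and (\ref{lap}) bounds
the rest.

Let $U(z,t)$ be the function $P^0_t1$ for the AdS wall $w=H^{-p}$. It is
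the probability that a diffusion started at $z$ has not reached the wall by
time $t$, and so it increases with $z$. By (\ref{super}) it is a
supersolution on $X$. Since $X$ is complete, $P_t^01$ is the minimal
non-negative solution, and hence $P^0_t1\le U$. Moreover $w_aH^p$ is
non-increasing. By Chebyshev's integral inequality, the mean of $U$ with
weight $w_a$ is then at most its mean $Q(t)$ with weight $H^{-p}$.
Consequently
\begin{equation}
\|P^0_t1\|^2=\int P^0_{2t}1\,d\mu\le\cV\,Q(2t)\equiv q(t)^2\,.\label{qdef}
\end{equation}
The Laplace transform of $U$ is $(1-u(z)/u(0))/s$, where $u$ solves
(\ref{ode}). That of $Q$ is therefore $[1-1/(Vsg_\ads)]/s$, with $\ell=1/k$
and $V=\ell/(p-1)$. Inverting this and using (\ref{adslow}), we obtain
\begin{equation}
Q(t)=\frac2{\pi V}\int_0^\infty
\frac{\Im g_\ads}{\omega^3|g_\ads|^2}\,e^{-t\omega^2}d\omega
\simeq\frac{(4k^2t)^{-\nu}}{\Gamma(\nu+1)}\qquad(t\to\infty)\,.\label{Qlarge}
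\end{equation}

The source contributes less than this. Suppose that $\chi$ is supported in
$z<R$. The function equal to $Rz-z^2/2$ for $z<R$, and to $R^2/2$ beyond,
is mapped by $-\cL$ to at least the indicator function of $z<R$, by
(\ref{super}). Hence $\psi=\int_0^\infty P^0_t\chi\,dt$ is bounded, and
$\chi=-\cL\psi$. The spectral theorem gives $\|\cL P^0_t\|\le1/t$, and so
\begin{equation}
\|P^0_t\chi\|+\|\partial_tP^0_t1\|\le C\,t^{-1}q(t/2)\,.\label{small}
\end{equation}

We next restore the Neumann condition. Let $m(t)=\max_\Sigma|u_t|$, which
is bounded by $\sup|u_0|$. Decomposing the diffusion according to the time
$t'$ at which it first reaches $\Sigma$ gives
\begin{equation}
|u_t-P^0_tu_0|\le\int_0^tm(t-t')\,\big(-\partial_{t'}P^0_{t'}1\big)\,dt'\,.
\label{hit}
\end{equation}
Since $u_t$ has zero mean, the Cauchy--Schwarz inequality gives
\begin{equation}
m(t)\le\epsilon(t)\,e(t/2)\,,\qquad
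\epsilon(t)^2=\max_{a\in\Sigma}\,\big[P_t(a,a)-1/\cV\big]\,,
\end{equation}
where $P_t(a,a')$ is the heat kernel. The only zero mode is the constant,
so the bracket decreases to zero at each $a$. By Dini's theorem
$\epsilon(t)\to0$, and hence $m(t)\to0$.

The range $t'<t/2$ in (\ref{hit}) contributes at most $\epsilon(t/2)e(t/4)$
at each point. By (\ref{small}), the norm of the remainder is at most
$Ct^{-1}q(t/4)\int_0^{t/2}m\,dt'$, which is $o(q(t))$. Combining this with
(\ref{qdef}) and (\ref{small}), we find
\begin{equation}
e(t)\le(1+o(1))\,q(t)+o(1)\,e(t/4)\,.\label{boot}
\end{equation}
The ratio $q(t/4)/q(t)$ is bounded. At large $t$ we therefore have
$(e/q)(t)\le2+\frac12(e/q)(t/4)$, which shows that $e/q$ is bounded.
Substituting this back into (\ref{boot}) gives $\limsup e/q\le1$.

By (\ref{Ke}), $\cV\cK(t)-1$ is thus at most $(1+o(1))Q(t)$ at large $t$,
and at most $Ct^{-\nu}$ for all $t$. Inserting this in (\ref{Fdef}), we
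conclude that {\it every wall satisfying (a)--(c), with $p\ge3$, has
$F\ge1$ and}
\begin{equation}
\limsup_{r\to\infty}\,(kr)^{p-1}\big(F(r)-1\big)\le
\frac{\Gamma(p-\frac32)}{\Gamma(\frac p2-1)\,\Gamma(\frac{p+1}2)}\,.
\label{general}
\end{equation}
For AdS, (\ref{qdef}) is an equality and the same error estimates apply, so
the bound is attained. For $p=3$ the right-hand side is $\frac12$. Whatever
the transverse geometry, the correction to the potential falls at least as
fast as $1/r^3$, with at most the Randall--Sundrum coefficient.

\section{Decoupling and the Domain-wall/QFT correspondence}

\subsection{Graviton scattering from the parent brane}

We return to backgrounds depending on one coordinate, and for now impose no
energy condition. The parent brane consists of the throat $z>0$ and an
exterior $\rho=-z>0$. If its metric is
$e^{2B}(\eta_{\mu\nu}dx^\mu dx^\nu+dz^2)+R^2d\Omega_n^2$, then s-wave
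gravitons obey (\ref{ode}) with $s=-\omega^2$ and
\begin{equation}
\cA\,w=\Omega_n\,e^{pB}R^n\,,\qquad G_d=G_D/\cA\,.\label{reduce}
\end{equation}
Here $\Omega_n=2\pi^{(n+1)/2}/\Gamma(\frac{n+1}2)$, and the constant $\cA$
is fixed by $w(0)=1$. We assume that $w$ is bounded in the throat, so that
it does not open into a second asymptotic region. In the exterior we assume
\begin{equation}
\cA\,w=\Omega_n\,(\rho+\rho_0)^n\,e^{\beta(\rho)}\,,\qquad
\beta(\infty)=0\,,\qquad\beta',\ \beta''\in L^1\,,\label{ext}
\end{equation}
with $\rho_0>0$ and $n>1$. The branes of \cite{clp} are of this type. Since
$n$ need not be an integer, we may also treat exteriors such as that of the
DGKT brane, which has $n=13/7$ \cite{as}.

Let $g_e(s)$ be the function of section 2.2 constructed for the exterior.
By (\ref{limits}), $sg_e\to0$ as $s\to0$. The Schr\"odinger potential
$(\sqrt w)''/\sqrt w$ is integrable in the exterior, so the decaying
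solution extends continuously to an outgoing wave at each $\omega>0$. This
wave carries non-zero flux, and so its derivative cannot vanish at
$\rho=0$. We normalise it by
\begin{equation}
\varphi_+(0)=g_e\,,\qquad\partial_\rho\varphi_+(0)=-1\,.
\end{equation}
Its flux is then $\Im g_e$, which is continuous and positive for
$\omega>0$. The incoming wave is $\varphi_-=\bar\varphi_+$.

If the throat were replaced by a Neumann mirror, the solution would be
$\varphi_--\varphi_+$. We measure scattering relative to this solution,
which removes the effect of the long-range field of the brane. The true
solution is $\varphi_--S\varphi_+$. Matching to the throat requires
$\bar g_e-Sg_e=g\,(S-1)$, and so for almost every $\omega$
\begin{equation}
S=\frac{g+\bar g_e}{g+g_e}\,.
\end{equation}
An s-wave probability is converted to a cross-section by the factor
$\kappa_n/\omega^n$, where $\kappa_n=(2\pi)^n/\Omega_n$. The absorption
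probability is $1-|S|^2$ and the elastic one is $|1-S|^2$. The absorption
and total cross-sections are therefore
\begin{equation}
\sigma_{\rm abs}=\frac{\cA\,\cS}{\omega}\,\frac{\Im g}{|g+g_e|^2}\,,\qquad
\sigma=\frac{\cA\,\cS}{\omega}\,\frac{\Im(g+g_e)}{|g+g_e|^2}\,,\qquad
\cS\equiv\frac{4\kappa_n\,\Im g_e}{\cA\,\omega^{n-1}}\,.\label{sigma}
\end{equation}
The factor $\cS$ is the s-wave intensity at the mirror for an incident wave
of unit intensity, and depends only on the exterior. We show in the
appendix that
\begin{equation}
\cS\to1\,,\qquad|g_e|\to\int_0^\infty\frac{d\rho}w<\infty
\qquad(\omega\to0)\,.\label{low}
\end{equation}

As a check on the normalisation, consider a D3-brane of radius $R$, cut
well inside its throat. Then $\cA=\pi^3R^8/\ell^3$, $V=\ell/2$ and
$\Im g\simeq\pi\ell/2$. Equation (\ref{sigma}) gives
$\sigma_{\rm abs}\simeq\pi^4R^8\omega^3/8$, in agreement with \cite{kleb}.

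\subsection{A sum rule for the Newton constant}

The function
\begin{equation}
h(s)=\frac1{s\,(g+g_e)}\label{hdef}
\end{equation}
is a Stieltjes function. By (\ref{limits}) it has $a=b=0$ in the
representation (\ref{stieltjes}), and $h(0^+)=V$. Monotone convergence then
gives $V=\int d\xi/\lambda$, whether or not $V$ is finite.

Just below any compact part of the negative $s$ axis, $\Im g\ge0$ and
$\Im g_e$ is bounded away from zero. Hence $h$ is bounded there. By the
Stieltjes inversion formula, $\xi$ is absolutely continuous, whatever the
spectrum of the throat may be, and
\begin{equation}
\frac{d\xi}\lambda=\frac2\pi\,\frac{\Im(g+g_e)}{|g+g_e|^2}\,
\frac{d\omega}{\omega^3}=\frac2{\pi\cA}\,\frac\sigma\cS\,
\frac{d\omega}{\omega^2}\,,\qquad\lambda=\omega^2\,.\label{density}
\end{equation}
It follows that
\begin{equation}
\cA\,V=\frac2\pi\int_0^\infty\frac{\sigma(\omega)}{\cS(\omega)}\,
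\frac{d\omega}{\omega^2}\,,\label{sumrule}
\end{equation}
which is (\ref{main}), by (\ref{Vdef}) and (\ref{reduce}). The integral
always converges at large $\omega$, because $h$ is finite. In view of
(\ref{low}), {\it the graviton zero mode is normalisable if and only if
$\int\sigma\,d\omega/\omega^2$ converges at $\omega=0$.}

A normalisable zero mode also occurs in an ordinary compactification. We
shall say that a wall {\it traps gravity} if it has in addition an
absolutely continuous Kaluza--Klein spectrum, as in \cite{rs2}. The density
of this continuum is $\Im g/\pi$, so by (\ref{sigma}) it is present exactly
when $\sigma_{\rm abs}>0$ on a set of positive measure. We shall say that a
brane {\it decouples} if it absorbs in this sense, so that it carries a
continuum of states of its own, and if $\int\sigma\,d\omega/\omega^2$
converges at low energy. With these definitions, {\it a wall traps gravity
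if and only if its parent brane decouples.}

Let us compare this with \cite{clp}. The isotropic branes considered there
have $\hat H=1+Q/y^{n-1}$, $\cA w=\Omega_n\hat H^{N/2}y^n$ and
$dz=-\hat H^{N/2}dy$. The norm is proportional to $\int\hat H^Ny^ndy$, which
is finite when $(n-1)N<n+1$.

To decide whether there is a continuum we use Weidmann's theorem
\cite{weidmann}. It states that if a potential on a half-line is the sum of
an integrable term and a term of bounded variation with limit $c$, the
spectrum contains $(c,\infty)$ and is absolutely continuous there. If
$(n-1)N\ge2$, then $L=\infty$ and the potential is a constant plus an
integrable term, so there is a continuum. If $(n-1)N<2$, then $L$ is finite
and $w$ decreases. The inverse of the mass operator with a Dirichlet
condition at $z=0$ then has trace
$\int_0^Ldz\,w(z)\int_0^zdz'/w(z')\le L^2/2$, and the spectrum is
discrete.\footnote{This covers the D6-brane, which reflects perfectly with
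our regular boundary condition. Different conditions at its naked
singularity give unsuppressed absorption \cite{aio,as} and no Newtonian
limit \cite{go}. In either treatment it neither traps nor decouples.} Our
criterion therefore becomes
\begin{equation}
2\le(n-1)N<n+1\,.\label{crit}
\end{equation}
The solutions are $N=1$ with $n\ge3$, and $N=n=2$. This is precisely the
list of gravity-trapping walls in \cite{clp}.

\bigskip
\centerline{
\begin{tabular}{|c|c|c|c|c|}\hline
Brane & D6 & D5, M5$\perp$M5 & D1--D4, M2, M5 & D1/D5\\ \hline\hline
$(N,n)$ & $(1,2)$ & $(1,3)$, $(2,2)$ & $(1,\ge4)$ & $(2,3)$\\ \hline
Absorbs & no & yes & yes & yes\\ \hline
Sum rule converges & yes & yes & yes & no\\ \hline
Traps gravity & no & yes & yes & no\\ \hline
\end{tabular}}
\medskip
\centerline{{\bf Table 1:} The two parts of the decoupling criterion.}
\bigskip

The scaling argument for decoupling in \cite{clp} gives only the first
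inequality in (\ref{crit}). The D1/D5 system satisfies it, and also has
$\sigma_{\rm abs}\propto\omega\to0$, but its zero mode is not normalisable.
Thus neither the scaling criterion nor the vanishing of $\sigma_{\rm abs}$
is equivalent to trapping. The logarithmic divergence of the AdS$_3$ norm,
noted in \cite{clp}, is that of $\int d\omega/\omega$ in (\ref{sumrule}).

The range $\Delta_\ads\le\Delta\le-2$ found in \cite{clp} survives as a
local sufficient condition. Suppose that $p\ge2$, that $w'<0$ with $w\to0$
as $z\to L$, and that $\Delta(z)$ stays in this range. The lower bound makes
the wall admissible, so $V<\infty$. The upper bound makes $W=-w'/(2w)$
non-increasing, which forces $L=\infty$. Weidmann's theorem applies to the
potential $W^2-W'$, and so the wall traps gravity and the brane decouples.

\subsection{The rate of decoupling and the QFT self-energy}

Now let the throat be admissible, with $p\ge2$. By (\ref{density}),
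$(V-h)/s$ is the Laplace transform of
\begin{equation}
Z(t)=\frac2{\pi\cA}\int_0^\infty e^{-t\omega^2}\,\frac\sigma\cS\,
\frac{d\omega}{\omega^2}\,.
\end{equation}
We compare with the AdS throat of equal $V$, attached to the same exterior.
From (\ref{hdef}),
\begin{equation}
\frac{h-h_\ads}s=(g_\ads-g)\,h\,h_\ads\,.\label{hcomp}
\end{equation}
Each factor on the right is completely monotone, the first by
(\ref{compare}) and (\ref{sandwich}). Hence
\begin{equation}
Z(t)\le Z_\ads(t)\qquad\hbox{for all }t\ge0\,.\label{Zbound}
\end{equation}
The sum rule fixes $Z(0)=V$ for all these throats, and (\ref{Zbound}) says
that AdS places the most weight at low energy.

Equations (\ref{adslow}), (\ref{sigma}) and (\ref{low}) give
$\sigma_\ads=O(\omega^p+\omega^{n+2})$, where the two terms are absorptive
and elastic respectively. Thus $Z_\ads=O(t^{-(p-1)/2}+t^{-(n+1)/2})$. For
small $\omega$ we also have
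$\int_0^\omega\sigma\,d\omega'\le C\omega^2Z(\omega^{-2})$. It follows that
{\it every admissible throat with $p\ge2$ satisfies}
\begin{equation}
\frac1\omega\int_0^\omega\sigma(\omega')\,d\omega'
=O(\omega^p+\omega^{n+2})\qquad(\omega\to0)\,.\label{rate}
\end{equation}
When $p\le n+2$, which includes all cases with $d=4$ or 5, the law
$\omega^{d-2}$ found for AdS throats in \cite{as} is therefore an upper
bound, on average, for all admissible throats.

The same argument applies with $g_e=0$. Let us write $1/g=Vs-s^2\Pi(s)$. In
the Domain-wall/QFT correspondence, $s^2\Pi$ is proportional to the spin-2
stress-tensor correlator of the cut-off theory, with the induced Einstein
term subtracted \cite{gubser,go}. Since $\Pi=(V-h)/s$ in this case,
(\ref{hcomp}) shows that $\Pi_\ads-\Pi$ is completely monotone. In
particular $0\le\Pi\le\Pi_\ads$ at every Euclidean momentum.

\section{Conclusions}

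We have shown that the link between localised gravity and decoupling found
in \cite{clp} follows from a dispersion relation. The Newton constant on
the wall is fixed by the cross-section of the parent brane through
(\ref{sumrule}), for any scalar potential. The sum rule also identifies the
form of decoupling for which the link is an equivalence: the brane must
absorb, and $\sigma/\omega^2$ must be integrable at low energy.

Under the null energy condition, AdS is extremal for the correction to
Newtonian gravity (\ref{bound}), for the averaged cross-section
(\ref{Zbound}), and for the graviton self-energy. The walls of \cite{clp}
bound all those whose running $\Delta$ lies between theirs, as in
(\ref{pinch}). The sharp long-distance bound (\ref{general}) needs no
symmetry of the transverse space.

These results concern the spin-2 sector of classical two-derivative
gravity, with the wall source supplied by hand as in \cite{clp}. The sum
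rule has been derived only for backgrounds in which the s-wave separates.
We have not calculated $\Pi$ in the field theory, and the bound on it is a
prediction of the correspondence. It would be interesting to find a
field-theoretic derivation of it.

\appendix

\section{Low-energy limit of the exterior solutions}

Here we prove (\ref{low}). Let $x=\omega(\rho+\rho_0)$ and
$\tilde w=x^ne^\beta=\cA\omega^nw/\Omega_n$, so that the wave equation is
$(\tilde wu_x)_x=-\tilde wu$. Consider the real solutions
\begin{equation}
u_1=\frac{\Im\varphi_+}{\Im g_e}\,,\qquad
u_2=\frac{\Im(\bar g_e\varphi_+)}{\Im g_e}\,,
\end{equation}
which have $(u,\partial_\rho u)=(1,0)$ and $(0,1)$ at $\rho=0$. For any
real solution we define
\begin{equation}
E(x)=\tilde w\,\Big(u_x^2+u^2+\frac nx\,uu_x\Big)\,.
\end{equation}
Conservation of flux gives $\omega w|\varphi_+|^2\to\Im g_e$ at infinity,
and hence
\begin{equation}
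E_1(\infty)=\frac{4\kappa_n}{\Omega_n\,\cS}\,,\qquad
E_2(\infty)=|g_e|^2\,E_1(\infty)\,.\label{Einf}
\end{equation}

Each solution satisfies the Volterra equation
\begin{equation}
u(x)=u^{(0)}(x)-\int_{\omega\rho_0}^x\frac{dx'}{\tilde w(x')}
\int_{\omega\rho_0}^{x'}\tilde w(x'')\,u(x'')\,dx''\,,
\end{equation}
with $u_1^{(0)}=1$ and $u_2^{(0)}=\int_0^\rho d\rho'/w$. These functions are
uniformly bounded, since $n>1$. As $\omega\to0$ at fixed $x>0$ they tend to
$c_1=1$ and $c_2=\int_0^\infty d\rho/w$, and their $x$ derivatives tend to
zero. For $x''\le x'$ the ratio $\tilde w(x'')/\tilde w(x')$ is uniformly
bounded, and tends to $(x''/x')^n$. Dominated convergence in the iteration
series therefore gives
\begin{equation}
u_i(x)\to c_i\,\Gamma\big(\tfrac{n+1}2\big)\,(2/x)^{(n-1)/2}\,
J_{(n-1)/2}(x)\,,\label{bessel}
\end{equation}
together with the first derivatives. For this limiting solution, with
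$\tilde w=x^n$, the Bessel asymptotics give
$E(\infty)=2^n\Gamma(\frac{n+1}2)^2c_i^2/\pi=4\kappa_nc_i^2/\Omega_n$.

It remains to exchange the limits $\omega\to0$ and $x\to\infty$. The wave
equation implies
\begin{equation}
E_x=\beta_x\,\tilde w\,(u^2-u_x^2)-\frac n{x^2}\,\tilde w\,uu_x\,.
\end{equation}
For $x\ge n$ we have $E\ge\frac12\tilde w(u^2+u_x^2)$, and so
\begin{equation}
\Big|\log\frac{E(\infty)}{E(x)}\Big|\le
2\int_{x/\omega-\rho_0}^\infty|\beta'|\,d\rho+\frac nx\,.
\end{equation}
Sending first $\omega\to0$ and then $x\to\infty$, we find
$E_i(\infty)\to4\kappa_nc_i^2/\Omega_n$. Comparison with (\ref{Einf}) gives
$\cS\to1$ and $|g_e|\to c_2$, as required.

\end{document}
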